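\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bO}{\mathbf O}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cV}{\mathcal V}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\oR}{\overline R}
\newcommand{\SK}{S_{K(1)}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\coker}{coker}

\title{On the equivariant $KU_G$-local sphere for arbitrary finite groups}
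\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\Z$-graded homotopy Mackey functors of $L_{KU_G}S_G$ for every finite group $G$. Earlier computations covered nilpotent groups with abelian Sylow $2$-subgroup. At the prime $2$ there are extension problems in degrees $0$, $4j+1$ and $-2$, and we solve them using equivariant symmetric and skew-symmetric forms over a finite field. The underlying abelian groups can be read off from character tables. For some non-nilpotent groups $\pi_0$ is uncountable and $\pi_{-1}$ is nonzero, and we characterize these groups. Finally, we describe the kernel of the Hurewicz map on the Burnside ring in terms of fixed points and orbit lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chromatic homotopy theory approximates the sphere spectrum by a sequence of Bousfield localizations. The first one beyond the rational sphere is $L_{KU}S$, whose homotopy groups are classical \cite{Bo}. For a finite group $G$, the corresponding approximation to the equivariant sphere is $L_{KU_G}S_G$. We refer to \cite{BC} for its place in equivariant chromatic homotopy theory.

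For groups of odd prime power order, Bonventre--Guillou--Stapleton \cite{BGS} computed $\upi_0L_{KU_G}S_G$, Carawan et al.\ \cite{CFGMS} computed the other homotopy Mackey functors, and Balderrama \cite{Ba2} determined the norms in degree zero. Larger gradings have been treated for $C_2$ by Balderrama \cite{Ba1} and for $C_p$, with $p$ odd, by Huang \cite{Hu}. The most general $\Z$-graded result is due to Li \cite[Theorem 1.4]{Li}, who treats finite abelian groups and notes that the proof extends to nilpotent groups with abelian Sylow $2$-subgroup. Nonabelian $2$-groups and non-nilpotent groups remained open.

In this paper we remove all hypotheses on $G$. Two new phenomena appear. Quaternionic representations produce extension problems in degrees $8d+5$ and $-2$. Elements that act nontrivially on a cyclic subgroup of coprime order produce $p$-adic summands in degrees $0$ and $-1$. We consider only the integer grading.

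\subsection{Statement of main results}
Fix a finite group $G$ and a prime $p$. A \emph{subquotient functor} $M$ assigns a $\Z_p$-module $M(W)$ to each group $W$ isomorphic to a subquotient of $G$, with restrictions and transfers along injective homomorphisms that satisfy the Mackey axioms. Let $\widehat M(W)$ be the quotient of $M(W)$ by the kernel of restriction to a Sylow $p$-subgroup. Define a $G$-Mackey functor by
\[
(\Lambda_pM)(G/H)=\bigoplus_{(C)}\widehat M(W_HC),\qquad W_HC=N_H(C)/C,
\]
where $(C)$ runs over the conjugacy classes of cyclic subgroups of $H$ of order prime to $p$. We regard its elements as conjugation-invariant families $x=(x_C)$. For $K\subset H$, restriction is given by $(\Res^H_Kx)_C=\Res^{W_HC}_{W_KC}x_C$, and $\Tr_K^H$ is given on the summand of $C$ by $\Tr_{W_KC}^{W_HC}$.

We now list the subquotient functors that occur. By Dirichlet's theorem, we may choose a prime $q$ such that
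\begin{itemize}
\item $q\equiv1$ modulo the prime-to-$p$ part of $|G|$;
\item $q$ topologically generates $\Z_p^\times$ if $p$ is odd, and $q\equiv5\pmod 8$ if $p=2$.
\end{itemize}
Put $R(W)=RU(W)\otimes\Z_p$ and $\psi=\psi^q$. We write $M^\psi$ and $M_\psi$ for the kernel and cokernel of $\psi-1$ on $M$. For odd $p$, set
\[
\Pi_0=R^\psi,\qquad \Pi_{2n-1}=R/(q^n\psi-1)R,\qquad \Pi_{2n}=0\ \ (n\ne0),\qquad \Xi=R_\psi\otimes\Q/\Z .
\]

For $p=2$, let $R^+,R^-\subset R$ be spanned by the characters of real and of quaternionic representations, respectively. Write $y^*$ for the complex conjugate of $y$, and put $\oR^s=R^s/\{y+y^*:y\in R\}$ for $s=\pm$. Thus $\oR^s$ is the $\F_2$-vector space on the irreducible characters with Frobenius--Schur indicator $s$.

An \emph{$s$-form} is a nondegenerate bilinear form with $b(v,w)=s\,b(w,v)$. Let $GW^s(W)$ be the Grothendieck group of finite-dimensional $\F_q[W]$-modules with an invariant $s$-form, tensored with $\Z_2$. Its restrictions and transfers are restriction and induction of forms. For $\gamma=\pm q^m$ with $m\geq1$, and a character $y$ of $W$ with $\psi^\gamma y=y$, define $h_\gamma(y)\in GW^s(W)$ as follows.
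\begin{itemize}
\item If $\gamma=q^m$, then $y$ is the Brauer character of an $\F_{q^m}[W]$-module $E$, and $h_\gamma(y)$ is the hyperbolic form $E\oplus\operatorname{Hom}_{\F_q}(E,\F_q)$.
\item If $\gamma=-q^m$, then $y$ is the Brauer character of an $\F_{q^{2m}}[W]$-module with a nondegenerate invariant $s$-hermitian form, and $h_\gamma(y)$ is the trace of this form to $\F_q$.
\end{itemize}
For $j\in\Z$, put $s=(-1)^j$ and $Q_j=R/\bigl(R^{-s}+(q^{2j+1}\psi-1)R\bigr)$, and set
\[
\Pi_k=\begin{cases}
GW^+ & k=0,\\[2pt]
R^s/(q^{2j}\psi-1)R^s & k=4j-1,\\[2pt]
(\oR^s)_\psi & k=4j\neq0,\\[2pt]
(GW^s\oplus Q_j)\big/\bigl\langle h_\gamma(y)-\tfrac{\gamma^{2j+1}-1}{2}[y]\bigr\rangle & k=4j+1,\\[2pt]
(\oR^s)^\psi & k=4j+2,
\end{cases}
\]
\[
\Xi=\bigl(GW^-\oplus((R^+)_\psi\otimes\Q/\Z)\bigr)\big/\bigl\langle h_\gamma(y)-[y+y^*]\otimes\tfrac{1-\operatorname{sign}\gamma}{4}\bigr\rangle .
\]
The relations run over all pairs $(\gamma,y)$ as above. In the expressions $\Lambda_p\Pi_k$ and $\Lambda_p\Xi$, the functors are those belonging to the prime $p$.

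\begin{theorem}[Section \ref{sec:summary}]\label{thm:local}
For every finite group $G$, every prime $p$ and every $k\in\Z$, there are isomorphisms of $G$-Mackey functors
\[
\upi_kL_{KU_G/p}S_G\cong\Lambda_p\Pi_k,\qquad \upi_{-1}(L_{KU_G/p}S_G\wedge S/p^\infty)\cong\Lambda_p\Xi .
\]
For $k=0$ the first is an isomorphism of Green functors.
\end{theorem}

Let $\mathcal D_p$ be the class of groups $D$ having a normal cyclic subgroup $C$ of order prime to $p$ such that $D/C$ is a cyclic $p$-group. The subgroup $C$ is unique, and $\mathcal D_p$ contains all cyclic groups. For $k\in\{0,-1\}$, $x\in(\Lambda_p\Pi_k)(G/H)$ and $D\subset H$ in $\mathcal D_p$, let $\varphi_D(x)\in\Q_p$ be the average of the character of $x_C$ over the generators of $D/C$. Let $\underline N_p\subset\Lambda_p\Pi_{-1}$ be the common kernel of the $\varphi_D$ with $D$ cyclic.

\begin{theorem}[Section \ref{sec:integral}]\label{thm:main}
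For every finite group $G$ there are isomorphisms of $G$-Mackey functors
\[
\upi_kL_{KU_G}S_G\cong\begin{cases}
\bigl\{(x_p)\in\prod_p\Lambda_p\Pi_0:\ (\varphi_D(x_p))_p\in\Z\text{ for all cyclic }D\bigr\} & k=0,\\[3pt]
\bigoplus_p\underline N_p & k=-1,\\[3pt]
\bigoplus_p\Lambda_p\Xi\big/(\underline N_p\otimes\Q/\Z) & k=-2,\\[3pt]
\bigoplus_p\Lambda_p\Pi_k & \text{otherwise.}
\end{cases}
\]
Here $\Z$ is embedded diagonally in $\prod_p\Q_p$. For $k=0$ this is an isomorphism of Green functors.
\end{theorem}

Propositions \ref{prop:groupsodd} and \ref{prop:groupstwo} decompose the values of the $\Lambda_p\Pi_k$ into cyclic modules. The integers $r^\pm$ in the next statement are defined just before the latter. For a $2$-group, $r^\pm$ is the number of Galois orbits of irreducible characters with indicator $\pm1$.

\begin{corollary}\label{cor:groups}
Let $c$ be the number of conjugacy classes of cyclic subgroups of $G$, and let $n_p$ be the number of conjugacy classes of noncyclic subgroups in $\mathcal D_p$. Then
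\[
\pi_k^GL_{KU_G}S_G\cong\begin{cases}
\Z^c\oplus(\Z/2)^{r^+}\oplus\bigoplus_p\Z_p^{n_p} & k=0,\\[2pt]
\bigoplus_p\Z_p^{n_p} & k=-1,\\[2pt]
(\Q/\Z)^c\oplus(\Z/2)^{r^-} & k=-2.
\end{cases}
\]
In particular, the following are equivalent:
\begin{enumerate}
\item $\pi_0^GL_{KU_G}S_G$ is finitely generated;
\item $\upi_{-1}L_{KU_G}S_G=0$;
\item every element of $G$ that normalizes a cyclic subgroup of coprime order centralizes it.
\end{enumerate}
\end{corollary}

Our last result concerns the Hurewicz map. For a finite $K$-set $Z$, let $\ell_K(Z)$ be the product of the lengths of its orbits.

\begin{theorem}[Section \ref{sec:burnside}]\label{thm:hurewicz}
Two finite $G$-sets $X$ and $Y$ have the same image in $\pi_0^GL_{KU_G}S_G$ if and only if
\begin{enumerate}
\item $|X^D|=|Y^D|$ for every prime $p$ and every $D\subset G$ in $\mathcal D_p$, and
\item $\ell_K(X^C)/\ell_K(Y^C)$ is a rational square for every cyclic $C\subset G$ of odd order and every $2$-subgroup $K\subset N_G(C)$.
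\end{enumerate}
\end{theorem}

\begin{remark}
The reduction to Weyl groups in Section \ref{sec:fixed} is the case $X=S_G$ of Li's splitting theorem \cite[Theorem 1.5]{Li}. The computation for odd $p$-groups is from \cite{BGS,CFGMS}. The relation between forms over $\F_q$ and the fiber of $\psi^q-1$ on real and symplectic $K$-theory goes back to Friedlander \cite{Fr}; for equivariant $K$-theory of finite fields see Fiedorowicz--Hauschild--May \cite{FHM}. Carmeli--Yuan \cite[Theorem C]{CY} identify the $K(1)$-localized equivariant Grothendieck--Witt spectrum of $\F_q$ with $F(BP_+,L_{K(1)}S)$ for $2$-groups $P$. The symmetric case of Proposition \ref{prop:zero} is a version of their result on $\pi_0$, before localization.

For abelian groups, our answer in degrees $8d+1$ contains a term that is missing from the formula in \cite{Li}. Example \ref{ex:C4} confirms this term independently.
\end{remark}

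\subsection{Outline}
Section \ref{sec:prelim} collects the standard facts that we use. Section \ref{sec:fixed} reduces the $p$-complete problem to classifying spaces of $p$-groups. Section \ref{sec:forms} relates forms over $\F_q$ to the $K(1)$-local sphere, and Section \ref{sec:two} uses them to solve the extension problems. Section \ref{sec:integral} assembles the primes and finds the underlying groups. Section \ref{sec:burnside} treats the Hurewicz map. Appendix \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

We write $\SK$ for $L_{K(1)}S$ at the prime $p$. For a spectrum $X$ and a finite group $W$, we write $X(W)=F(BW_+,X)$. The Burnside ring of $W$ is $A(W)$.

\subsection{Equivariant stable homotopy theory}
The geometric fixed point functors $\Phi^H\colon\mathrm{Sp}^G\to\operatorname{Fun}(BW_GH,\mathrm{Sp})$ are symmetric monoidal, preserve colimits, and jointly detect equivalences. For a finite $G$-set $T$ we have $\Phi^H\Sigma^\infty T_+\simeq\Sigma^\infty T^H_+$, compatibly with transfers. In particular, $a\in A(G)$ acts on $\Phi^HX$ by its mark $|a^H|$.

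If $p\nmid|D|$ and $X$ is $p$-local, then
\begin{equation}\label{eq:top}
\pi_*\Phi^DX\cong e_{\mathrm{top}}\,\pi_*^DX,
\end{equation}
where $e_{\mathrm{top}}\in A(D)_{(p)}$ has mark $1$ at $D$ and $0$ at proper subgroups; see \cite[Section 7]{BGS}.

The spectrum $\Phi^HKU_G$ is a nonzero wedge of copies of $KU[1/|H|]$ if $H$ is cyclic, and is contractible otherwise \cite[Section 7.7]{tD}. Consequently:
\begin{itemize}
\item a $G$-spectrum $Z$ is $KU_G/p$-acyclic if and only if $\Phi^CZ$ is $K(1)$-acyclic for all cyclic $C$ of order prime to $p$;
\item $Z$ is $KU_G\otimes\Q$-acyclic if and only if $\Phi^DZ$ is rationally trivial for all cyclic $D$.
\end{itemize}

\subsection{Subquotient functors}
Let $P$ be a Sylow $p$-subgroup of $W$. An element $x\in M(P)$ is \emph{stable} if $x$ and ${}^wx$ have the same restriction to $P\cap{}^wP$ for every $w\in W$.

\begin{lemma}\label{lem:hat}
Let $M$ be a subquotient functor.
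\begin{enumerate}
\item $\widehat M$ is a natural direct summand of $M$. In particular, $M\mapsto\widehat M$ is exact.
\item Restriction identifies $\widehat M(W)$ with the stable elements of $M(P)$. This inclusion has a retraction that is natural in $M$.
\item $\widehat M$ is determined by the restriction of $M$ to $p$-groups.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dress \cite{Dr}, $A(W)_{(p)}$ contains an idempotent $e_W$ with mark $1$ at the $p$-subgroups and $0$ at all other subgroups. These idempotents are compatible with restriction, so $W\mapsto e_WM(W)$ is a summand of $M$. The table of marks is triangular, so $e_W=\Tr_P^W(a)$ for some $a\in A(P)_{(p)}$. Now $e_Wx=\Tr_P^W(a\Res^W_Px)$ and $\Res^W_Pe_W=1$. Hence the kernel of $\Res^W_P$ is $(1-e_W)M(W)$. This proves (1), and shows that $x\mapsto\Tr_P^W(ax)$ is a retraction.

If $x$ is stable, the double coset formula gives $\Res^W_P\Tr_P^W(ax)=\Res^W_P(e_W)x=x$. This proves (2). The double coset formula also expresses the restrictions and transfers of stable elements through those between $p$-groups, which gives (3).
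\end{proof}

Regard $\widehat M$ as a $W_GC$-Mackey functor for each $C$. The $W_GC$-orbits in $(G/H)^C$ correspond to the $H$-conjugacy classes of $G$-conjugates $C'\subset H$ of $C$, and have stabilizers isomorphic to $W_HC'$. Therefore
\begin{equation}\label{eq:Lambda}
(\Lambda_pM)(T)=\bigoplus_{(C)}\widehat M(T^C)
\end{equation}
for a finite $G$-set $T$, where $(C)$ runs over the classes of cyclic subgroups of $G$ of order prime to $p$. This is a Mackey functor because $T\mapsto T^C$ preserves pullbacks and disjoint unions.

\subsection{$K$-theory of classifying spaces}
The spectrum $\SK$ is the fiber of $\psi^q-1$ on $KU_p^\wedge$ for odd $p$, and on $KO_2^\wedge$ for $p=2$ \cite{Bo}. For a $p$-group $P$, the completion theorem \cite{AS} gives
\[
\pi_*KU_p^\wedge(P)=R(P)[\beta^{\pm1}],\qquad \pi_*KO_p^\wedge(P)=\pi_*^PKO_P\otimes\Z_p .
\]
The operation $\psi^q$ acts on $R(P)\beta^n$ as $q^n\psi$. We write $\mathsf c$ for complexification and $\mathsf r$ for realification.

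\begin{lemma}\label{lem:KO}
Let $P$ be a $2$-group, $s=(-1)^j$, and $\pi_i=\pi_iKO_2^\wedge(P)$. The following hold, compatibly with restrictions and transfers.
\begin{enumerate}
\item $\pi_{4j-1}=0$, and $\mathsf c$ identifies $\pi_{4j}$ with $R^s(P)\beta^{2j}$.
\item Multiplication by $\eta$ induces $\oR^s(P)\cong\pi_{4j+1}$.
\item The map $y\mapsto\mathsf r(y\beta^{2j+1})$ induces $R(P)/R^{-s}(P)\cong\pi_{4j+2}$.
\item Multiplication by $\eta$ identifies $\pi_{4j+1}$ with the torsion subgroup of $\pi_{4j+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $(KO_P)^P$ is a wedge of copies of $KO$, $KU$ and $KSp$, indexed by the irreducible real representations \cite{Se1}. This gives (1). The rest follows from the exact sequence
\[
\cdots\to\pi_{i-1}\xrightarrow{\eta}\pi_i\xrightarrow{\mathsf c}\pi_iKU_2^\wedge(P)\xrightarrow{\mathsf r\beta^{-1}}\pi_{i-2}\xrightarrow{\eta}\cdots
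\]
and the identities $\mathsf{cr}=1+\psi^{-1}$ and $\mathsf{rc}=2$.
\end{proof}

\section{The fixed points of $L_{KU_G/p}S_G$}\label{sec:fixed}

The next statement can be deduced from \cite[Theorem 1.5]{Li}. We give a direct proof in order to keep track of products and transfers.

\begin{proposition}\label{prop:reduce}
Let $Y$ be $S$ or $S/p^\infty$, and let $M_k(W)=\pi_k(\SK(W)\wedge Y)$. Then $\widehat M_k=M_k$, and
\[
\upi_k(L_{KU_G/p}S_G\wedge Y)\cong\Lambda_pM_k .
\]
For $Y=S$ these isomorphisms are multiplicative.
\end{proposition}

\begin{proof}
The transfer exhibits $\Sigma^\infty BW_+$ as a $p$-local retract of $\Sigma^\infty BP_+$, so $\widehat M_k=M_k$.

Let $C$ be cyclic of order prime to $p$. Apply the right adjoint of $\Phi^C$ to $\SK$ with the trivial $W_GC$-action. The result is a ring $G$-spectrum $E_C$ with
\[
F(Z,E_C)^G\simeq F\bigl((\Phi^CZ)_{hW_GC},\SK\bigr).
\]
The right side vanishes when $Z$ is $KU_G/p$-acyclic, so $E=\prod_{(C)}E_C$ is $KU_G/p$-local. Taking $Z=T_+$ and using \eqref{eq:Lambda} gives $\upi_k(E\wedge Y)\cong\Lambda_pM_k$, multiplicatively when $Y=S$.

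It remains to show that the unit $S_G\to E$ is a $KU_G/p$-equivalence. Let $D$ be cyclic of order prime to $p$. Then
\[
E^D\simeq\prod_{C\subset D}\SK(D/C)\simeq\prod_{C\subset D}\SK,
\]
and $a\in A(D)$ acts on the factor of $C$ by $|a^C|$. By \eqref{eq:top}, $\Phi^DE$ is the factor with $C=D$. Thus $\Phi^DS_G\to\Phi^DE$ is the unit $S\to\SK$, which is a $K(1)$-equivalence.
\end{proof}

\section{$L_{K(1)}S$ and forms over a finite field}\label{sec:forms}

In this section $p=2$, and $P$ is any finite $2$-group. Let $\F$ be an algebraic closure of $\F_q$, and fix an embedding $\F^\times\subset\mathbb C^\times$. For a group of order prime to $q$, Brauer characters identify representations over $\F$ with complex representations. This identification preserves irreducibility and Frobenius--Schur indicators.

\subsection{Forms as homotopy fixed points}
Let $\cV$ be the groupoid of finite-dimensional $\F$-vector spaces. The discrete group
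\[
\Gamma=\{\pm q^m:m\in\Z\}\cong\Z\times\{\pm1\}
\]
acts on $\cV$. The element $q$ acts by base change along Frobenius, and $-1$ acts by $V\mapsto V^\vee$, $f\mapsto(f^\vee)^{-1}$. An action also requires an isomorphism $V\cong V^{\vee\vee}$. We use $s$ times the canonical one, and call the result $\cV^s$. The action respects direct sums, and the tensor product gives equivariant pairings $\cV^s\times\cV^{s'}\to\cV^{ss'}$. On Brauer characters, $\gamma\in\Gamma$ acts as $\psi^\gamma$.

The homotopy fixed points of $\{\pm1\}$ are the $s$-forms over $\F$. By Lang's theorem, those of $\Gamma$ are the $s$-forms over $\F_q$. Likewise, those of $\langle q^m\rangle$ are the $\F_{q^m}$-vector spaces, and those of $\langle-q^m\rangle$ are the $s$-hermitian spaces over $\F_{q^{2m}}$. The same statements hold for objects with a group action.

Suppose that $q\nmid|W|$, and that the character $y$ of $W$ is fixed by $\gamma=\pm q^m$ with $m\ge1$. The corresponding $\F[W]$-module then admits a $\langle\gamma\rangle$-fixed structure. Its automorphism group is a product of general linear groups, hence connected, so this structure is unique up to isomorphism by the Lang--Steinberg theorem \cite[Theorem 10.1]{St}. Inducing it from $\langle\gamma\rangle$ to $\Gamma$ gives the form $h_\gamma(y)$ of the introduction. Thus $h_\gamma(y)$ is well defined, is additive in $y$, and commutes with restriction and induction in $W$. It follows that $\Pi_{4j+1}$ and $\Xi$ are subquotient functors.

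Let $\ch\colon GW^s(P)\to R^s(P)^\psi$ be the Brauer character. For a $\Gamma$-orbit $\omega\subset\Irr(P)$, let $\nu(\omega)\in\{+,0,-\}$ be its indicator, and put $y_\omega=\sum_{\chi\in\omega}\chi$. A form is the orthogonal sum of its $\omega$-isotypic parts, so $GW^s(P)=\bigoplus_\omega GW^s_\omega$.

\begin{lemma}\label{lem:forms}
Let $\chi\in\omega$ and $m=|\omega|$.
\begin{enumerate}
\item If $\nu(\omega)\neq s$, then $GW^s_\omega$ is generated by an element $h_\gamma(\chi)$, and $\ch$ maps it isomorphically onto the $\omega$-part of $R^s(P)^\psi$.
\item If $\nu(\omega)=s$, there are exactly two forms $x_\omega,x'_\omega$ with character $y_\omega$. With $\delta_\omega=x'_\omega-x_\omega$, we have $GW^s_\omega=\Z_2\{x_\omega\}\oplus\Z/2\{\delta_\omega\}$ and
\[
h_{q^m}(\chi)=2x_\omega,\qquad h_{-q^m}(\chi)=2x_\omega+\delta_\omega .
\]
\end{enumerate}
Hence $\ch$ is onto, its kernel has $\F_2$-basis $\{\delta_\omega:\nu(\omega)=s\}$, and it induces
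\begin{equation}\label{eq:modh}
GW^s(P)/\langle h_\gamma(y)\rangle\cong\oR^s(P)^\psi .
\end{equation}
\end{lemma}

\begin{proof}
By Schur's lemma, an invariant $s$-form over $\F$ is determined by its character, and every genuine character in $R^s(P)$ occurs. The isometry group of an $\omega$-isotypic form is a product of orthogonal, general linear or symplectic groups, according as $\nu(\omega)$ is $s$, $0$ or $-s$.

In the last two cases this group is connected. So each $\psi$-invariant character in $R^s(P)$ supported on $\omega$ comes from exactly one form over $\F_q$. If $\nu(\omega)=0$, the stabilizer of $\chi$ does not contain $-1$, so it is infinite cyclic. For its generator $\gamma$ with $|\gamma|>1$ we get $\ch h_\gamma(\chi)=y_\omega$. If $\nu(\omega)=-s$, then $\ch h_{q^m}(\chi)=2y_\omega$. In both cases this character generates the $\omega$-part of $R^s(P)^\psi$, which proves (1).

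Let $\nu(\omega)=s$. Frobenius permutes the $m$ isotypic components cyclically. So descending a form to $\F_q$ is the same as descending its $\chi$-isotypic part to $\F_{q^m}$. The irreducible module $V_\chi$ and its $s$-form are defined over $\F_{q^m}$. Hence the $\chi$-isotypic forms over that field are the $V_\chi\otimes B$, with $B$ a symmetric form over $\F_{q^m}$. Such $B$ are classified by rank and determinant. We let $x_\omega$ and $x'_\omega$ correspond to $\langle1\rangle$ and $\langle a\rangle$, where $a$ is a nonsquare.

The form $h_{\pm q^m}(\chi)$ corresponds to a plane $B$. The $q^m$-Frobenius preserves the two isotropic lines of $B\otimes\F$ for the sign $+$, and exchanges them for the sign $-$. So $B$ is hyperbolic in the first case and anisotropic in the second. Since $-1$ is a square in $\F_q$, these planes are $\langle1,1\rangle$ and $\langle1,a\rangle$. This proves (2).

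Finally, every $\ch h_\gamma(y)$ has the form $z+z^*$, so \eqref{eq:modh} follows from (1) and (2).
\end{proof}

\subsection{The comparison map}
Let $\bK^s$ be the $K(1)$-localization of the group completion of $(\cV^s,\oplus)$. It is a spectrum with $\Gamma$-action. Group completion is symmetric monoidal \cite{GGN}. Hence $\Gamma$ acts on $\bK^+$ by $E_\infty$-ring maps, $\bK^-$ is a $\bK^+$-module, and there are equivariant pairings $\bK^s\wedge\bK^{s'}\to\bK^{ss'}$. Put
\[
\bO^s=(\bK^s)^{h\{\pm1\}},\qquad \bJ^s=(\bK^s)^{h\Gamma}=(\bO^s)^{h\langle q\rangle}.
\]
We write $\mathsf c\colon\bO^s\to\bK^s$ for the forgetful map and $\partial\colon\Sigma^{-1}\bO^s\to\bJ^s$ for the boundary map.

\begin{lemma}\label{lem:identify}
\begin{enumerate}
\item There is an equivalence $\bK^+\simeq KU_2^\wedge$ under which $\Gamma$ acts by Adams operations, and under which the class of an $\F[P]$-module in $\pi_0\bK^+(P)$ is its Brauer character. In particular, $\bO^+\simeq KO_2^\wedge$ and $\bJ^+\simeq\SK$.
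\item For $s=(-1)^j$ there is an element $t_j\in\pi_{4j}\bO^s$ with $\mathsf c(t_j)=\beta^{2j}$. Multiplication by $t_j$ gives equivalences $\Sigma^{4j}\bO^{s'}\simeq\bO^{ss'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is classical. By Quillen \cite{Qu}, $\pi_*K(\F)^\wedge_2=\Z_2[\beta]$, where $\beta$ comes from $\pi_2(B\mu_{2^\infty})^\wedge_2$. The map $B\mu_{2^\infty}\to\mathbb CP^\infty$ is a $2$-adic equivalence. Snaith's theorem $KU\simeq\Sigma^\infty\mathbb CP^\infty_+[\beta^{-1}]$ \cite{Sn} therefore yields an $E_\infty$-equivalence $KU_2^\wedge\to\bK^+$ that matches one-dimensional representations of $2$-groups. Since $R(P)$ is detected on cyclic subgroups, the assertion on Brauer characters follows.

The space of $E_\infty$-automorphisms of $KU_2^\wedge$ is the discrete group $\Z_2^\times$, detected by the action on $\beta$ \cite[Section 7]{GH}. Frobenius raises lines to the $q$-th power and duality inverts them. So they act on $\beta$ by $q$ and by $-1$.

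(2) The homotopy fixed point spectral sequence of $\bO^+$ has $E_2=\Z_2[\beta^{\pm2},\eta]/(2\eta)$ and $d_3\beta^2=\eta^3$. Its $E_4$-page vanishes above filtration $2$. The spectral sequence of $\bO^-$ is a module over it, with $E_2$-page free on the class $\iota=1\in\pi_0\bK^-$. We have $d_3\iota\in\{0,\eta^3\beta^{-2}\iota\}$, so $\beta^{2a}\iota$ is a $d_3$-cycle for some $a\in\{0,1\}$. The $E_4$-page is free on this class, which therefore survives to an element $t\in\pi_{4a}\bO^-$. Multiplication by $t$ is a $\{\pm1\}$-equivariant equivalence $\Sigma^{4a}\bK^+\to\bK^-$.

If $a=0$, then $\mathsf c(\pi_0\bO^-(Q_8))=R^+(Q_8)$. This is false: the two-dimensional irreducible representation of $Q_8$ carries a skew form and is not real. Hence $a=1$. We obtain the $t_j$ by multiplying $1$ or $t$ by powers of the real Bott element. Multiplication by $t_j$ is an equivalence because $\mathsf c(t_j)$ is invertible.
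\end{proof}

By Lemmas \ref{lem:KO} and \ref{lem:identify}, the map $\mathsf c$ and multiplication by $\eta$ give
\begin{equation}\label{eq:Os}
\pi_0\bO^s(P)\cong R^s(P),\qquad \pi_1\bO^s(P)\cong\oR^s(P).
\end{equation}
The element $q\in\Gamma$ acts on both groups as $\psi$.

Let $P$ act trivially, and take $(P\times\Gamma)$-homotopy fixed points of $\cV^s\to\Omega^\infty\bK^s$. This defines
\[
\alpha\colon GW^s(P)\longrightarrow\pi_0\bJ^s(P).
\]
The map $\cV^s\to\Omega^\infty\bK^s$ is an equivariant map of $E_\infty$-monoids, so it commutes with transfers from subgroups of finite index in $P\times\Gamma$. On $\cV^s$ these transfers are the induction functors. Hence $\alpha$ commutes with restrictions and transfers in $P$, and
\begin{equation}\label{eq:htr}
\alpha(h_\gamma(y))=\Tr_{\langle\gamma\rangle}^\Gamma(\tilde y)\quad\text{for a lift }\tilde y\in\pi_0\bK^s(P)^{h\langle\gamma\rangle}\text{ of }y .
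\end{equation}
For $s=+$, the map $\alpha$ is a ring homomorphism.

\section{A computation for finite $2$-groups}\label{sec:two}

Let $P$ be a finite $2$-group. We omit it from the notation for subquotient functors. Write $\ker\{k\}$ and $\coker\{k\}$ for the kernel and cokernel of $\psi^q-1$ on $\pi_kKO_2^\wedge(P)$. There are natural exact sequences
\begin{equation}\label{eq:ses}
0\to\coker\{k+1\}\xrightarrow{\partial}\pi_k\SK(P)\to\ker\{k\}\to0 .
\end{equation}

\begin{lemma}\label{lem:easy}
If $k\neq0$ and $k\not\equiv1\pmod4$, then $\pi_k\SK(P)\cong\Pi_k$ naturally. For $k=4j+1$ and $s=(-1)^j$, the sequence \eqref{eq:ses} reads
\begin{equation}\label{eq:ses1}
0\to Q_j\xrightarrow{\partial}\pi_{4j+1}\SK(P)\to(\oR^s)^\psi\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $\psi$ has finite order, so $q^n\psi-1$ is rationally invertible for $n\ne0$. Thus $\ker\{k\}$ is torsion for $k\neq0$. Lemma \ref{lem:KO} now gives
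\[
\ker\{4j\}=0\ \ (j\neq0),\qquad \ker\{4j+1\}\cong\ker\{4j+2\}\cong(\oR^s)^\psi,
\]
\[
\coker\{4j\}=R^s/(q^{2j}\psi-1)R^s,\qquad \coker\{4j+1\}=(\oR^s)_\psi,\qquad \coker\{4j+2\}=Q_j .
\]
The kernel and cokernel both vanish in degree $4j-1$. Substitute these into \eqref{eq:ses}.
\end{proof}

\subsection{Extension problem for $k=0$}

\begin{proposition}\label{prop:zero}
The map $\alpha\colon GW^s(P)\to\pi_0\bJ^s(P)$ is an isomorphism. In particular, $\pi_0\SK(P)\cong GW^+(P)$ as rings, compatibly with restrictions and transfers.
\end{proposition}

\begin{proof}
By \eqref{eq:Os} there is an exact sequence
\[
0\to(\oR^s)_\psi\xrightarrow{\partial\eta}\pi_0\bJ^s(P)\to(R^s)^\psi\to0,
\]
and the composite of $\alpha$ with the second map is $\ch$. The group $(\oR^s)_\psi$ has one basis element for each orbit $\omega$ with $\nu(\omega)=s$. By Lemma \ref{lem:forms}, it suffices to show that $\alpha(\delta_\omega)=\partial(\eta\chi)$ for $\chi\in\omega$.

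A form over $\F_q$ is a pair $(V,\phi)$, where $V$ is a form over $\F$ and $\phi$ is an isometry from the Frobenius twist of $V$ to $V$. Its image in the homotopy equalizer $\Omega^\infty\bJ^s(P)$ consists of the point $V$ of $\Omega^\infty\bO^s(P)$ and the path $\phi$. Composing the path with a loop $g$ changes the class by $\pm\partial[g]$.

The form $\langle a\rangle$ is the twist of $\langle1\rangle$ by $-1\in O_1(\F)$. So if $x_\omega=(V,\phi)$, then $x'_\omega=(V,g\phi)$, where $g$ is $-1$ on $V_\chi$ and the identity on the other constituents. The class $[g]\in\pi_1\bO^s(P)$ is the product of $\chi$ with the class of $-1\in O_1(\F)$ in $\pi_1\bO^+$. The latter class is $\eta$. Indeed, $\eta$ is represented by the transposition of $\langle1\rangle\oplus\langle1\rangle$, which is conjugate in $O_2(\F)$ to $\operatorname{diag}(1,-1)$.
\end{proof}

From now on we suppress $\alpha$.

\subsection{Extension problem for $k=4j+1$}
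Both remaining extensions will be solved by multiplying $GW^s(P)$ by a single nonequivariant class. We begin with a formula for such products.

Let $Y$ be $S$ or $S/2^\infty$, and let $I$ be $\Z_2$ or $\Q_2/\Z_2$ accordingly. Let $\mu\in\pi_{2n-1}(\bJ^s\wedge Y)$. Since $\pi_{2n-1}(\bK^s\wedge Y)=0$, the element $\mu$ has a class in the first filtration $H^1(\Gamma;I\beta^n)$ of the homotopy fixed point spectral sequence. Represent this class by a cocycle $\gamma\mapsto\kappa(\gamma)\beta^n$.

The class of $\eta$ in $H^1(\{\pm1\};\Z_2\beta)$ is represented by $-1\mapsto\beta$. Hence:
\begin{equation}\label{eq:eta}
\text{if $\mu$ lifts $\eta z\in\pi_{2n-1}(\bO^s\wedge Y)$, its class restricts to that of }-1\mapsto\beta\,\mathsf c(z).
\end{equation}

\begin{lemma}\label{lem:key}
In $\pi_{2n-1}(\SK(P)\wedge Y)$ we have
\[
\mu\cdot h_\gamma(y)=\pm\,\partial\,\mathsf r\bigl(\kappa(\gamma)\,y\beta^n\bigr).
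\]
\end{lemma}

\begin{proof}
Let $U=\langle\gamma\rangle$. Homotopy fixed points under $U$ are the fiber of $\gamma-1$; let $\partial_U$ be the boundary map. The restriction of $\mu$ to $U$ is $\pm\partial_U(\kappa(\gamma)\beta^n)$. By \eqref{eq:htr} and the projection formula,
\[
\mu\cdot h_\gamma(y)=\pm\Tr_U^\Gamma\bigl(\partial_U(\kappa(\gamma)\beta^n)\cdot\tilde y\bigr)=\pm\Tr_U^\Gamma\partial_U\bigl(\kappa(\gamma)y\beta^n\bigr).
\]
It remains to show that $\Tr_U^\Gamma\circ\partial_U=\partial\circ\mathsf r$.

Write $\gamma=\pm q^m$, and factor the transfer through $U'=U\times\{\pm1\}=\langle q^m\rangle\times\{\pm1\}$. The transfer for $\{\pm1\}$ is the realification $\mathsf r\colon\bK^+\to\bO^+$, and $\Tr_U^{U'}=\mathsf r^{hU}$. Thus $\Tr_U^{U'}\partial_U=\partial_m\mathsf r$, where $\partial_m$ is the boundary map for $(\psi^q)^m-1$ on $\bO^+$. The transfer $\Tr_{U'}^\Gamma$ is the map on horizontal fibers of
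\[
\begin{tikzcd}[column sep=huge]
\bO^+\arrow[r,"(\psi^q)^m-1"]\arrow[d,"1+\psi^q+\dots+(\psi^q)^{m-1}"'] & \bO^+\arrow[d,equal]\\
\bO^+\arrow[r,"\psi^q-1"] & \bO^+ .
\end{tikzcd}
\]
Hence $\Tr_{U'}^\Gamma\partial_m=\partial$.
\end{proof}

\begin{proposition}\label{prop:one}
For every $j\in\Z$ there is an isomorphism $\Pi_{4j+1}(P)\cong\pi_{4j+1}\SK(P)$, compatible with restrictions and transfers.
\end{proposition}

\begin{proof}
Put $n=2j+1$ and $s=(-1)^j$. The group $\pi_{4j+1}\bO^s\cong\Z/2$ is generated by $\eta t_j$, which is necessarily fixed by $q$. Choose a lift $\mu\in\pi_{4j+1}\bJ^s$, independently of $P$. By \eqref{eq:eta}, $\kappa(-1)$ is odd. Expanding $\kappa(-\gamma)$ in two ways gives $\kappa(-1)-\kappa(\gamma)=\kappa(\gamma)+\gamma^n\kappa(-1)$. Therefore
\[
\kappa(\gamma)=-\kappa(-1)\,\frac{\gamma^n-1}{2}.
\]
In $Q_j$ we have $[\gamma^n\psi^\gamma y]=[y]$ for all $y$ when $\gamma=q$ or $\gamma=-1$, and hence for all $\gamma\in\Gamma$. So if $\psi^\gamma y=y$, the element $\frac{\gamma^n-1}{2}[y]$ has order at most two, and odd factors do not change it. Lemma \ref{lem:key} gives
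\[
\mu\cdot h_\gamma(y)=\partial\Bigl(\frac{\gamma^n-1}{2}[y]\Bigr).
\]
Thus $(x,z)\mapsto\mu x+\partial z$ defines a natural map $\Pi_{4j+1}(P)\to\pi_{4j+1}\SK(P)$.

By \eqref{eq:modh} there is an exact sequence $Q_j\to\Pi_{4j+1}\to(\oR^s)^\psi\to0$. The image of $\mu x$ in $\pi_{4j+1}KO_2^\wedge(P)$ is $\eta t_j\ch(x)$. So our map carries this sequence to \eqref{eq:ses1} and is the identity on both ends. It is therefore an isomorphism.
\end{proof}

\subsection{Extension problem for $k=-2$}
This problem appears only when the primes are assembled, and it takes the following form.

\begin{proposition}\label{prop:minustwo}
There is an isomorphism $\Xi(P)\cong\pi_{-1}(\SK(P)\wedge S/2^\infty)$, compatible with restrictions, transfers, and the maps from $\Pi_{-1}(P)\otimes\Q/\Z$.
\end{proposition}

\begin{proof}
Let $Y=S/2^\infty$. By Lemma \ref{lem:KO}, we have $\pi_0(KO_2^\wedge(P)\wedge Y)=R^+\otimes\Q/\Z$. The Bockstein identifies $\pi_{-1}(KO_2^\wedge(P)\wedge Y)$ with the torsion subgroup $\eta^2t_{-1}\oR^-$ of $\pi_{-2}KO_2^\wedge(P)$. This gives an exact sequence
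\begin{equation}\label{eq:ses2}
0\to(R^+)_\psi\otimes\Q/\Z\xrightarrow{\partial}\pi_{-1}(\SK(P)\wedge Y)\to(\oR^-)^\psi\to0 .
\end{equation}

Since $\bO^-\simeq\Sigma^{-4}KO_2^\wedge$, the groups $\pi_i(\bO^-\wedge Y)$ for $i=-3,-2,-1,0$ are
\[
0,\qquad\Z/2\{z\},\qquad\Z/2\{\eta z\},\qquad\Q_2/\Z_2,
\]
where $z$ has Bockstein $\eta t_{-1}$. The kernel of $\mathsf c$ consists of the multiples of $\eta$, so $\mathsf c(z)\neq0$. Thus $\mathsf c(z)=\frac12\beta^{-1}$.

Lift $\eta z$ to $\mu\in\pi_{-1}(\bJ^-\wedge Y)$. Its cocycle is a homomorphism $\kappa\colon\Gamma\to\Q_2/\Z_2$, and $\kappa(-1)=\frac12$ by \eqref{eq:eta}. Adding $\partial w$ to $\mu$, for $w\in\pi_0(\bO^-\wedge Y)$, changes $\kappa(q)$ by $\pm\mathsf c(w)$. In this degree $\mathsf c$ is multiplication by $2$ on $\Q_2/\Z_2$, which is onto. We may therefore assume that $\kappa(q)=0$, so that $\kappa(\gamma)=\frac{1-\operatorname{sign}\gamma}{4}$. Lemma \ref{lem:key} gives
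\[
\mu\cdot h_\gamma(y)=\partial\bigl([y+y^*]\otimes\kappa(\gamma)\bigr).
\]
Hence $(x,v)\mapsto\mu x+\partial v$ is defined on $\Xi(P)$. The image of $\mu x$ in $KO$-theory has Bockstein $\eta^2t_{-1}\ch(x)$. Comparing \eqref{eq:modh} with \eqref{eq:ses2}, as in the previous proof, shows that the map is an isomorphism.
\end{proof}

\subsection{Summary of $\upi_*L_{KU_G/p}S_G$}\label{sec:summary}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:reduce} and Lemma \ref{lem:hat}, it suffices to give isomorphisms
\[
\Pi_k(P)\cong\pi_k\SK(P),\qquad \Xi(P)\cong\pi_{-1}(\SK(P)\wedge S/p^\infty)
\]
for $p$-groups $P$, compatible with restrictions and transfers, and multiplicative for $k=0$. For $p=2$ these are Lemma \ref{lem:easy} and Propositions \ref{prop:zero}, \ref{prop:one} and \ref{prop:minustwo}.

For odd $p$ we argue as in \cite{BGS,CFGMS}. The homotopy of $KU_p^\wedge(P)$ is even, and $q^n\psi-1$ is injective on $R(P)$ for $n\neq0$. This gives the first isomorphism. The second follows because $\Pi_{-2}=0$.
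\end{proof}

\section{The homotopy Mackey functors of $L_{KU_G}S_G$}\label{sec:integral}

Write $L=L_{KU_G}S_G$, $L_p=L_{KU_G/p}S_G$ and $\widehat L=\prod_pL_p$. Let $e\in A(G)\otimes\Q$ be the idempotent with mark $1$ at cyclic subgroups and $0$ at all other subgroups.

\subsection{Assembling the primes}
In general the rationalization of $L$ is not $KU_G\otimes\Q$-local. For this reason the idempotent $e$ appears in both lower corners of the fracture square.

\begin{lemma}\label{lem:fracture}
There is a pullback square
\[
\begin{tikzcd}
L\arrow[r]\arrow[d] & \widehat L\arrow[d]\\
e(S_G)_\Q\arrow[r] & e\widehat L_\Q .
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Let $L'$ be the pullback. If $Z$ is $KU_G$-acyclic, then all geometric fixed points of $eZ_\Q$ vanish. Hence every $G$-spectrum of the form $eX_\Q$ is $KU_G$-local. So is $\widehat L$, and therefore so is $L'$.

We have $L'/p\simeq\widehat L/p\simeq L_p/p$, so $S_G\to L'$ is a $KU_G/p$-equivalence for every $p$. We also have $eL'_\Q\simeq e(S_G)_\Q$, so it is a $KU_G\otimes\Q$-equivalence. Hence it is a $KU_G$-equivalence.
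\end{proof}

\begin{lemma}\label{lem:marks}
Let $k\in\{0,-1\}$ and $H\subset G$. The maps $\varphi_D$ give an isomorphism
\[
\pi_k^HL_p\otimes\Q\cong\prod_{(D)}\Q_p,
\]
where $(D)$ runs over the conjugacy classes of subgroups of $H$ in $\mathcal D_p$. An element $a\in A(H)$ acts on the factor of $D$ by $|a^D|$. If $p\nmid2|G|$, then the $\varphi_D$ identify $\pi_k^HL_p$ with $\prod_{(D)}\Z_p$.
\end{lemma}

\begin{proof}
The space $\widehat R(W)\otimes_{\Z_p}\overline\Q_p$ consists of the class functions on the $p$-elements of $W$. For $p=2$, the subspace spanned by $\widehat{R^+}(W)$ consists of the functions invariant under inversion. The kernel of $\ch$ on $2$-groups is torsion. So $\widehat\Pi_0(W)$ and $\widehat\Pi_{-1}(W)$ are rationally the invariants and coinvariants of the power maps $d\mapsto d^u$, for $u\in\Z_p^\times$.

The orbits of these power maps on conjugacy classes of $p$-elements correspond to the conjugacy classes of cyclic $p$-subgroups of $W$. For $W=W_HC$ these subgroups are the $D/C$. This proves the first statement.

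An $H$-set $X$ acts on the summand of $C$ through the permutation character of $X^C$, whose value at a generator of $D/C$ is $|X^D|$. Finally, $\widehat R(W)=\Z_p$ when $p\nmid|W|$.
\end{proof}

In particular, $\underline N_p$ is the kernel of $\upi_{-1}L_p\to e(\upi_{-1}L_p\otimes\Q)$. So it is a Mackey functor, and it vanishes for $p\nmid2|G|$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\neq0,-1$. Each $\pi_k^HL_p$ is finite. For $p\nmid2|G|$ it is a sum of copies of $\pi_k\SK$, which vanishes unless $2(p-1)$ divides $k+1$. Hence $\pi_k^H\widehat L=\bigoplus_p\pi_k^HL_p$ is finite, and $\widehat L_\Q$ has homotopy only in degrees $0$ and $-1$. Lemma \ref{lem:fracture} now gives the result for $k\neq0,-1,-2$.

Fix $H$, and let $c(H)$ be its number of conjugacy classes of cyclic subgroups. By Lemma \ref{lem:marks}, the $\varphi_D$ with $D$ cyclic identify $\pi_k^H(e\widehat L_\Q)$ with $(\widehat\Z\otimes\Q)^{c(H)}$ for $k=0,-1$. The Mayer--Vietoris sequence becomes
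\begin{multline*}
0\to\pi_0^HL\to\Q^{c(H)}\oplus\pi_0^H\widehat L\xrightarrow{f}(\widehat\Z\otimes\Q)^{c(H)}\\
\to\pi_{-1}^HL\to\pi_{-1}^H\widehat L\xrightarrow{g}(\widehat\Z\otimes\Q)^{c(H)} .
\end{multline*}
In degree zero each $\varphi_D$ is a character value, so it lies in $\Z_p$. By Lemma \ref{lem:marks}, the image of $\pi_0^H\widehat L$ is therefore a subgroup of finite index in $\widehat\Z^{c(H)}$. Since $\Q+m\widehat\Z=\widehat\Z\otimes\Q$ for every $m\geq1$, the map $f$ is onto. Since $\Q\cap\widehat\Z=\Z$, its kernel is the stated subring of $\pi_0^H\widehat L$. It also follows that $\upi_{-1}L=\ker g=\bigoplus_p\underline N_p$.

Let $Z$ be the common cofiber of the vertical maps in Lemma \ref{lem:fracture}. The homotopy of $e(S_G)_\Q$ is concentrated in degree zero, so $\upi_{-2}L\cong\upi_{-1}Z$. The factorization $\widehat L\to\widehat L_\Q\to e\widehat L_\Q$ gives a cofiber sequence
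\[
(1-e)\widehat L_\Q\longrightarrow\bigvee_pL_p\wedge S/p^\infty\longrightarrow Z .
\]
The first term has $\upi_{-2}=0$ and $\upi_{-1}=\ker(g)\otimes\Q=\bigoplus_p\underline N_p\otimes\Q$. The latter maps to $\bigoplus_p\Lambda_p\Xi$ through the natural maps $\Lambda_p\Pi_{-1}\otimes\Q/\Z\to\Lambda_p\Xi$. Taking the cokernel gives the result for $k=-2$.
\end{proof}

\subsection{The underlying groups}
For a subgroup $U\subset\Z_p^\times$ and $n\in\Z$, put
\[
\Z_p(n)_U=\Z_p/(u^n-1:u\in U).
\]
For $D\subset H$ in $\mathcal D_p$, let $U_D\subset\Z_p^\times$ consist of the units $u$ for which the automorphism $d\mapsto d^u$ of $D/C$ is induced by an element of $N_H(D)$.

\begin{proposition}\label{prop:groupsodd}
Let $p$ be odd. Then
\[
\pi_0^HL_p\cong\bigoplus_{(D)}\Z_p,\qquad \pi_{2n-1}^HL_p\cong\bigoplus_{(D)}\Z_p(n)_{U_D},
\]
where $(D)$ runs over the conjugacy classes of subgroups of $H$ in $\mathcal D_p$. The other homotopy groups vanish.
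\end{proposition}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $W$. The group $\Z_p^\times$ acts on $R(P)$ through a finite quotient $\mu_{p-1}\times\Delta$, with $\Delta$ a cyclic $p$-group. Every permutation module of this quotient is a sum of modules $\lambda\otimes\Z_p[\Delta/\Delta']$, where $\lambda$ is a character of $\mu_{p-1}$. These modules are indecomposable and have linearly independent characters. By the Krull--Schmidt theorem, a summand of a permutation module is therefore determined by its character.

By Lemma \ref{lem:hat}, $\widehat R(W)$ is a summand of the permutation module $R(P)$. It has the same character as the permutation module on the conjugacy classes of $p$-elements of $W$, so the two are isomorphic. For $W=W_HC$, the class of a generator of $D/C$ has stabilizer $U_D$. The cokernel of $q^n\psi-1$ on $\Z_p[\Z_p^\times/U_D]$ is $\Z_p(n)_{U_D}$, and the kernel of $\psi-1$ is $\Z_p$. Now apply Theorem \ref{thm:local}.
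\end{proof}

Now let $p=2$. By the choice of $q$, the group $\Gamma$ acts on $\Irr(W)$ through a finite $2$-group. The \emph{type} of an orbit is the pair $\tau=(U,\nu)$ consisting of its stabilizer and its indicator. Let $P$ be a Sylow $2$-subgroup of $W$. Let $m_\tau(W)$ be the rank over $\F_2$ of the matrix
\[
\bigl(\langle\Res^W_P\chi_\omega,\ y_{\omega'}\rangle\bigr)_{\omega,\omega'},
\]
where $\omega\subset\Irr(W)$ and $\omega'\subset\Irr(P)$ run over the orbits of type $\tau$, and $\chi_\omega$ is any element of $\omega$. Put
\[
m_\tau^H=\sum_{(C)}m_\tau(W_HC),\qquad r^\pm=\sum_Um^G_{(U,\pm)},
\]
where $(C)$ runs over the conjugacy classes of cyclic subgroups of $H$ of odd order.

\begin{proposition}\label{prop:groupstwo}
We have $\pi_k^HL_2\cong\bigoplus_\tau B_k(\tau)^{m_\tau^H}$, where $B_k(U,\nu)$ is given by the following table, with $s=(-1)^j$.
\[
\renewcommand{\arraystretch}{1.25}
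\begin{array}{c|ccc}
k & \nu=s & \nu=0 & \nu=-s\\ \hline
4j-1 & \Z_2(2j)_U & \Z_2(2j)_U & \Z_2(2j)_U\\
4j=0 & \Z_2\oplus\Z/2 & \Z_2 & \Z_2\\
4j\neq0 & \Z/2 & 0 & 0\\
4j+1 & (\Z/2)^2 & \Z_2(2j+1)_U & 0\\
4j+2 & \Z/2 & 0 & 0
\end{array}
\]
\end{proposition}

\begin{proof}
Consider triples consisting of a $\Z_2[\Gamma]$-module that is finitely generated over $\Z_2$, together with two submodules. They form a Krull--Schmidt category. The triple $(R,R^+,R^-)(W)$ is a sum of triples $R_\tau$, one for each orbit in $\Irr(W)$. Here $R_{(U,\nu)}$ has $R=\Z_2[\Gamma/U]$. Its submodules are $R^\nu=R$ and $R^{-\nu}=2R$ if $\nu\neq0$, and $R^\pm=\{y+y^*\}$ if $\nu=0$. The $R_\tau$ are pairwise nonisomorphic. The endomorphism ring of $R_{(U,\nu)}$ is the local ring $\Z_2[\Gamma/U]$, whose residue map is the augmentation modulo $2$.

By Lemma \ref{lem:hat}, $\Res^W_P$ is a split surjection onto the triple $\widehat R(W)$ followed by a split injection. So the multiplicity of $R_\tau$ in $\widehat R(W)$ is the rank of the $\tau$-block of $\Res^W_P$ over the residue field. This rank is $m_\tau(W)$.

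For $P$, the sequence \eqref{eq:ses} splits as a sequence of $\Z_2$-modules. For $k=0$ this holds because the quotient is free. For $k=4j+1$, the elements $x_\omega$ lift a basis of the quotient. They have order two, because $2x_\omega=h_{q^m}(\chi)$ is identified with an even multiple of $[\chi]$, and $2\chi\in R^{-s}$. The corresponding sequence for $W$ is a retract of the one for $P$, so it also splits.

The outer terms of this sequence are additive functors of the triple $\widehat R(W)$. Evaluating the formulas in the proof of Lemma \ref{lem:easy} on $R_\tau$, together with $\ker\{0\}=(R^+)^\psi$, gives the table.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
By Lemma \ref{lem:marks}, the $\Z_p$-modules $\pi_0^GL_p$ and $\pi_{-1}^GL_p$ have rank $c+n_p$. By the last two propositions, their only torsion is $(\Z/2)^{r^+}\subset\pi_0^GL_2$. Hence $\underline N_p(G/G)\cong\Z_p^{n_p}$, and its quotient in $\pi_{-1}^GL_p$ is $\Z_p^c$.

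The map $\pi_0^GL\to\Z^c$ given by the $\varphi_D$ with $D$ cyclic has kernel $(\Z/2)^{r^+}\oplus\bigoplus_p\Z_p^{n_p}$. Its image contains the marks of $A(G)$, so it is free of rank $c$. This determines $\pi_0^GL$.

By Theorem \ref{thm:main} and \eqref{eq:ses2}, the group $\pi_{-2}^GL$ is an extension of $\pi_{-2}^GL_2\cong(\Z/2)^{r^-}$ by the divisible group $\bigoplus_p(\Q_p/\Z_p)^c$. Such an extension splits.

Finally, each of (1) and (2) is equivalent to the vanishing of all $n_p$. This says that every $p$-element normalizing a cyclic subgroup of order prime to $p$ centralizes it. Decomposing an element into its $p$-parts shows that this is equivalent to (3).
\end{proof}

\begin{remark}
Condition (3) holds for nilpotent groups and for $A_4$, and it fails for $\Sigma_3$. It should be compared with the class of $KU$-allowable groups in \cite[Appendix A]{Ba2}, for which Balderrama shows that $KU_G$-localization is smashing.
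\end{remark}

\section{Relation with the Burnside ring}\label{sec:burnside}

Let $P$ be a $2$-group. The isomorphism of Proposition \ref{prop:zero} preserves units and transfers. So the Hurewicz image of a $P$-set $X$ is the form $\F_q[X]$ in which $X$ is an orthonormal basis.

\begin{proposition}\label{prop:kernel}
Two finite $P$-sets $X$ and $Y$ have the same image in $\pi_0\SK(P)$ if and only if they have the same permutation character and $\ell_K(X)/\ell_K(Y)$ is a rational square for every $K\subset P$.
\end{proposition}

\begin{proof}
Equality of characters is necessary, so assume it. By Lemma \ref{lem:forms},
\[
\F_q[X]-\F_q[Y]=\sum_{\nu(\omega)=+}a_\omega\delta_\omega\qquad\text{with }a_\omega\in\Z/2 .
\]
For $K\subset P$, let
\[
d_K\colon GW^+(P)\to\F_q^\times/(\F_q^\times)^2\cong\Z/2
\]
send a form to the determinant of its restriction to the $K$-fixed vectors. This restriction is nondegenerate because $|K|$ is invertible in $\F_q$. The orbit sums form an orthogonal basis of $\F_q[X]^K$, so $d_K(\F_q[X])$ is the class of $\ell_K(X)$. This number is a power of $2$, and $2$ is a nonsquare modulo $q$. Thus $d_K(\F_q[X])=\log_2\ell_K(X)$ in $\Z/2$.

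The forms $x_\omega$ and $x'_\omega$ can be written as $b(v,w)$ and $b(av,w)$ on the same module, where $a\in\F_{q^m}$ is a nonsquare and $m=|\omega|$. The $K$-fixed subspace has dimension $\langle\chi_\omega,\mathbb C[P/K]\rangle$ over $\F_{q^m}$, and the norm of $a$ to $\F_q$ is a nonsquare. Hence $d_K(\delta_\omega)$ is this dimension modulo $2$, and
\[
\log_2\frac{\ell_K(X)}{\ell_K(Y)}\equiv\sum_\omega a_\omega\langle\chi_\omega,\mathbb C[P/K]\rangle\pmod2 .
\]
If all $a_\omega$ vanish, then all the ratios are squares.

Conversely, an irreducible character of a $2$-group with indicator $+1$ has rational Schur index one \cite{Ro}. So $y_\omega$ is the character of a rational representation. Every rational representation of a $2$-group is a virtual permutation representation \cite{Ri,Se2}. Write $y_\omega=\sum_Kn_K\mathbb C[P/K]$ with $n_K\in\Z$. Then
\begin{equation}\label{eq:theta}
a_\omega\equiv\sum_Kn_K\log_2\frac{\ell_K(X)}{\ell_K(Y)}\pmod2,
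\end{equation}
which vanishes if all the ratios are squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurewicz}]
By Theorem \ref{thm:main}, the ring $\pi_0^GL$ embeds in the product of the rings $\Pi_0(P)$. Here $p$ runs over all primes, $C$ runs over the cyclic subgroups of order prime to $p$, and $P$ is a Sylow $p$-subgroup of $W_GC$. The component of $X$ is the class of the $P$-set $X^C$.

Condition (1) says that all components of $X$ and $Y$ have the same characters. For odd $p$ this means that the components agree. For $p=2$, apply Proposition \ref{prop:kernel}. The subgroups of $P$ are, up to conjugacy, the images of the $2$-subgroups of $N_G(C)$, so the remaining condition is (2).
\end{proof}

\begin{remark}
Formula \eqref{eq:theta} extends the map $\theta_{N_2}$ of \cite{Li} from abelian $2$-groups to all $2$-groups. Modulo squares, $\ell_K(X)/\ell_K(Y)$ is the regulator constant of T.~and V.~Dokchitser \cite{DD} for the Brauer relation $X-Y$, evaluated on $\Q[P/K]$. For the basic relation of $P=C_2\times C_2$ and $K=P$, the ratio is $2^{\pm1}$. This recovers Szymik's observation \cite{Sz} that this relation is detected $K(1)$-locally.
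\end{remark}

\appendix
\section{Examples}\label{sec:examples}

\begin{example}
Let $G=\Sigma_3$. Then $c=3$, $n_2=1$, and $n_p=0$ for odd $p$. The cyclic subgroups of odd order have Weyl groups $\Sigma_3$ and $C_2$. Each contributes two copies of the type $(\Gamma,+)$. Hence
\[
\pi_0^GL\cong\Z^3\oplus(\Z/2)^4\oplus\Z_2,\qquad \pi_{-1}^GL\cong\Z_2,\qquad \pi_{-2}^GL\cong(\Q/\Z)^3 .
\]
\end{example}

\begin{example}
The group $Q_8$ has four linear characters of type $(\Gamma,+)$ and one character $\vartheta$ of type $(\Gamma,-)$. Hence
\[
\pi_0^{Q_8}L\cong\Z^5\oplus(\Z/2)^4,\qquad \pi_{-2}^{Q_8}L\cong(\Q/\Z)^5\oplus\Z/2,\qquad \pi_4^{Q_8}L\cong\Z/2 .
\]

Now let $G\supset Q_8$ be the semidihedral group of order $16$. The $2$-primary part of $\upi_{-2}L$ is $\Xi$. We show that $\Xi\to(\oR^-)^\psi$ has no section as a map of Mackey functors. The group $G$ has no quaternionic irreducible character. So a section would give a lift of $\vartheta$ of order two whose transfer to $G$ is zero.

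The lifts of order two are the elements $x_{\{\vartheta\}}+v\otimes\frac12$ with $v\in R^+(Q_8)$. The character $\vartheta$ induces to $\chi+\chi^*$, where $\chi$ is irreducible and fixed by $\psi^{-q}$. By Lemma \ref{lem:forms}(1),
\[
\Tr x_{\{\vartheta\}}=h_{-q}(\chi)=[\chi+\chi^*]\otimes\tfrac12 .
\]
The coefficient of $\chi+\chi^*$ in $\Tr v$ is even. So every such lift has nonzero transfer.
\end{example}

\begin{example}\label{ex:C4}
Let $P=C_4$, with sign character $\sigma$ and a faithful character $\lambda$. On the trivial and sign components, the form $\F_q[C_4]$ is $\langle4\rangle$, while $\F_q[C_4/C_2]$ is $\langle2\rangle$. Since $2$ is a nonsquare,
\[
\F_q[C_4]-\F_q[C_4/C_2]=\delta_{\{1\}}+\delta_{\{\sigma\}}+h_q(\lambda).
\]
In Proposition \ref{prop:one} with $j=0$ we may take $\mu=\eta$. For $\chi\in\{1,\sigma\}$ we have $\delta_{\{\chi\}}=h_{-q}(\chi)-h_q(\chi)$, which is identified with $[\chi]$. Therefore
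\[
\eta\cdot([C_4/1]-[C_4/C_2])=\partial\bigl([1]+[\sigma]+2[\lambda]\bigr).
\]
In the notation of \cite[Appendix A]{Li}, this says that $\Tr_{C_2}^{C_4}(a_\epsilon)=B_1+B_\sigma+2c$. The value stated there is $2c$.

There is an independent check that this element is not divisible by two. Carmeli--Yuan \cite[Theorem A]{CY} show that the $K(1)$-local cardinality of $BC_2$ is $1+\partial\eta$. Hence the integration map $\pi_1\SK(C_4)\to\pi_1\SK\cong(\Z/2)^2$ sends the element to $\eta(1-|BC_2|)=\partial\eta^2$, which is nonzero.
\end{example}

\end{document}
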